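# Removing the nonlocal terms from the potential of higher rank quiver 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith embedded the Ginzburg category of the rank $m$ Fock–Goncharov quiver into the Fukaya category of an $A_m$-fibred Calabi–Yau threefold. His potential is $W_{\mathbf c}+W'$, where $W_{\mathbf c}$ is a finite sum of primitive cycles and $W'$ is an undetermined infinite series. We prove that one may take $W'=0$, in every rank. As a consequence, Goncharov's canonical potential is realised in a Fukaya category.

## 1. Results

Let $S$ be a closed Riemann surface of genus $g\ge1$, let $P\subset S$ be finite and non-empty, and put $S^\circ=S\setminus P$. Fix $m\geq1$, put $n=m+1$, and write $K_S(P)=\mathcal L_1\otimes\mathcal L_2$. The threefold of [A, S] is
$$Y=\{(x,y,s)\in\mathcal L_1^{n}(-P)\oplus\mathcal L_2^{n}\oplus K_S(P):\ \delta xy=\Phi(s)\}\xrightarrow{\ \pi\ }S .$$
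Here $\delta$ cuts out $P$, and $\Phi$ is a generic monic spectral polynomial of degree $n$. The fibre over $p\in P$ consists of disjoint planes $D_{p,0},\dots,D_{p,m}$. Put $Y^\circ=\pi^{-1}(S^\circ)$, and let $F\in H^2(Y)$ be the fibre class.

Let $\Delta$ be an ideal triangulation with vertex set $P$ such that

**(H)** every vertex has valence at least 3, and no edge is a loop contractible in $S$.

This is a little stronger than Smith's "no self-folded triangles", and weaker than the hypothesis in [A]. It does not restrict $g$, $P$ or $m$: start with a one-vertex triangulation and insert trivalent vertices.

Let $Q=Q(\Delta_m)$. Its *primitive cycles*, recalled in §2, are the black cycles, the white cycles, and the cycles $\ell_{p,1},\dots,\ell_{p,m}$ around each $p$. Write $\mathcal C(Q,W)$ for the Ginzburg $A_\infty$-category. Fukaya categories are taken over the Novikov field $\mathbb K=\Lambda_{\mathbb C}$, with variable $q$.

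### Previous results

Smith [S, Theorem 1.1] constructs Lagrangian spheres $L_v$, indexed by the vertices of $Q$, for $[\omega]$ in an open subset $U$ of the Kähler cone. For a particular background class $b$, he identifies the full subcategory of $\mathcal F(Y,\omega;b)$ on these spheres with $\mathcal C(Q,W_{\mathbf c}+W')$. The potential $W_{\mathbf c}$ counts polygons bounded by primitive cycles. The "nonlocal" part $W'$ is not controlled, and Smith leaves it open as a mirror map problem.

For $m=1$ and enough marked points, $W'$ can be removed using the classification of potentials [GLS, S1]. For $m=2$, Abrikosov [A] showed that strongly generic potentials with a given primitive part form an affine line modulo right equivalence, so that method fails. I know of no classification for $m\ge3$, and no determination of $W'$ for any $m\geq2$. Christ's recent higher rank results [C] are algebraic and concern unpunctured surfaces with boundary.

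### New results

Let $R=\mathbb Q[z_{p,i}]$. Let $\mathcal A$ be the $A_\infty$-category over $R$ with objects $L_v$ in which a polygon $u$ has weight $\prod z_{p,i}^{\,u\cdot D_{p,i}}$. If $[\omega]=\sum\lambda_{p,i}[D_{p,i}]$ and $b=\sum b_{p,i}[D_{p,i}]$, then the specialisation
$$z_{p,i}=(-1)^{b_{p,i}}q^{\lambda_{p,i}}\tag{1}$$
gives the full subcategory of $\mathcal F(Y,\omega;b)$ on the $L_v$.

**Theorem A.** *The category $\mathcal A$ is quasi-isomorphic over $R$ to $\mathcal C(Q,\sum_\gamma c_\gamma\gamma)$, where $\gamma$ runs over the primitive cycles and $c_\gamma\in R$ counts the polygons bounded by $\gamma$. In particular, for every $m\ge 1$ and every $[\omega]\in U$ there is a fully faithful embedding*
$$\mathcal C(Q,W_{\mathbf c})\hookrightarrow\mathcal F(Y,\omega;b).$$

**Theorem B.** *Let $b$ be any sum of the classes $[D_{p,i}]$, and define $z$ by (1).*

1. *The full subcategory of $\mathcal F(Y,\omega;b)$ on the $L_v$ is quasi-isomorphic to the Ginzburg category of*
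$$\sum_{\rm black}\gamma-\sum_{\rm white}\gamma+\sum_{p,j}\pm(z_{p,j}-z_{p,j-1})\,\ell_{p,j}.\tag{2}$$
2. *This category is unchanged if, for some $p$, all the $z_{p,i}$ are multiplied by a common element of $\mathbb K^\times$.*
3. *Suppose $[\omega]$ is a multiple of $F$, as it is for the unperturbed Kähler forms of [S, §3.1]. For $b=\sum_p[D_{p,0}]$ one obtains the canonical potential of Goncharov's bipartite graph,*
$$\sum_{\rm black}\gamma-\sum_{\rm white}\gamma-\sum_p\ell_{p,1}.$$
*For Smith's class $b$ one obtains a primitive potential with all coefficients $\pm1$.*

Part 3 proves the embedding statement in Goncharov's conjecture [G] for these threefolds. We do not show that the spheres are special Lagrangian, enlarge $U$, or compute the signs in (2). Our equivalences need not preserve a given cyclic pairing, so they do not conflict with [A].

### What is taken from Smith

We use the following results of [S].

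* **(S1)** (§3.1) The classes $[D_{p,i}]$ span $H^2(Y;\mathbb Q)$.
* **(S2)** (§§3.3, 4.2, 4.4) The graded sphere $L_v\subset Y^\circ$ lies over a neighbourhood of the arc or tripod joining $v$ to the centres of the adjacent black triangles. The spheres meet transversally, once for each arrow, over the centre of that arrow's black triangle. Each intersection gives dual Floer generators of degrees 1 and 2.
* **(S3)** (§4.4) Every $c_\gamma$ is non-zero.
* **(S4)** (the computations in §§4.2–4.4) Black and white cycles have count $\pm1$. For a suitable numbering of the planes, the count for $\ell_{p,j}$ comes from two discs of opposite sign, meeting $D_{p,j-1}$ and $D_{p,j}$ respectively.

Fact (S4) is used only for Theorem B.

### Method

In §5 we use the $\mathbb C^*$-action on the conics of $Y$ to show that rescaling the variables $z$ is an infinitesimally trivial deformation of $\mathcal A$. In §§2–4 we show that this forces the potential to be primitive.

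The twisted polygons of §5 are a form of Seidel's representation [Se1]. The expectation that conic bundles have a hidden scaling symmetry comes from the dilations of Seidel–Solomon [SS] and Ganatra–Pomerleano [GP]. Using such a symmetry to remove higher products follows Abouzaid–Smith [AS].

## 2. Cycles in the quiver

Subdivide each triangle of $\Delta$ into $n^2$ small triangles. The vertices of $Q$ are the lattice points not in $P$. The arrows are the sides, oriented anticlockwise, of the *black* triangles, those pointing opposite to the large triangle. An arrow has one of three *types*, according to the side of the large triangle to which it is parallel.

The remaining regions are *white* triangles, *white* quadrilaterals across the edges of $\Delta$, and a polygon around each $p$. Black and white cycles are called *faces*. The arrows at lattice distance $j$ from $p$, parallel to the opposite sides, form the clockwise cycle $\ell_{p,j}$. The cycle $\ell_{p,1}$ bounds the polygon around $p$.

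We use these elementary facts.

* By (H), $Q$ has no loops or 2-cycles.
* Each arrow lies on one black cycle, and on one cycle that is white or an $\ell_{p,1}$.
* A triangular face has one arrow of each type. In a large triangle, the arrows leaving a side $e$ and those arriving at $e$ have the two types not parallel to $e$. A quadrilateral across $e$ has one arrow of each of these types in each of its two triangles.
* Only black primitive cycles contain two consecutive arrows of one black triangle.

Let $\gamma$ be a closed walk in $Q$, possibly traversing arrows backwards, that is contractible in $S$. Lift it to the universal cover $\widetilde S\cong\mathbb R^2$. As a 1-chain, the lift is a unique integer combination of lifts of faces and of the $\ell_{p,1}$. Let $\operatorname{wt}(\gamma)$ be the sum of all the coefficients, and $\nu(\gamma)$ the sum of the coefficients of the $\ell_{p,1}$. Thus $\nu$ is the total winding number about the lifted punctures.

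Below, "cycle" means an oriented cycle of positive length.

**Lemma 1.**

(a) *A cycle that is null-homotopic in $S^\circ$ has weight at least 1, with equality exactly for faces. Its length is bounded in terms of its weight.*

(b) *A cycle freely homotopic in $S^\circ$ to $\ell_{p,1}^k$, with $k\ge1$, has weight at least $k$. Equality holds exactly for the cycles $\ell_{p,j}^k$.*

*Proof.* On a cover of $S^\circ$, suppose each large triangle selects one of its sides, and each edge is selected exactly once. Mark the arrows parallel to the selected sides. Every face then has exactly one marked arrow.

(a) Lift the cycle $\gamma$ to the universal cover $\widehat S$ of $S^\circ$, whose dual graph is a trivalent tree. Each end of the tree gives a selection: a triangle selects the side leading towards that end. For every end, $\gamma$ has exactly $k=\operatorname{wt}\gamma$ marked arrows. Hence $k\ge1$, and $\gamma$ has at most $k$ arrows of each type in each triangle.

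The triangles containing arrows of $\gamma$ form a subtree. Given a path $T_1,\dots,T_r$ in it, choose an end beyond $T_r$. For $i\ge2$, the cycle both enters and leaves $T_i$ across the side shared with $T_{i-1}$, so it has a marked arrow in $T_i$. Thus $r\le k+1$, which bounds the length.

If $k=1$, the subtree has one or two triangles. In the first case $\gamma$ has one arrow of each type and is a triangular face. In the second case the same count excludes arrows parallel to the common edge, so $\gamma$ is a quadrilateral.

(b) Use the annular cover associated with $p$. In the triangles around $p$, select the radial sides so that the marked arrows are those moving towards $p$. Every other triangle selects the side leading towards this ring of triangles. No arrow of $\ell_{p,j}$ is marked, so $\operatorname{wt}\gamma-k$ is the number of marked arrows of $\gamma$.

Give a vertex in the ring its lattice distance from $p$, and give all other vertices distance $n$. Unmarked arrows do not decrease distance, so a cycle without marked arrows has constant distance $j$. If $j=n$, it lies in one simply connected branch of the cover, which is impossible. Otherwise it is $\ell_{p,j}^k$. ∎

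## 3. Derivations

Let $\overline Q$ have generators $\alpha$, $\alpha^*$ and $t_v$, of degrees $0,-1,-2$. Here $\alpha$ is an arrow, $\alpha^*$ is its reverse, and $t_v$ is a loop at $v$. Paths compose from left to right.

Consider strictly unital minimal $A_\infty$-structures on the morphism spaces of $\mathcal C(Q,W)$. By duality, they are the differentials without linear part on the completed path algebra of $\overline Q$. Conjugate differentials give isomorphic structures. The category $\mathcal C(Q,W)$ itself corresponds to
$$d_W\alpha=0,\qquad d_W\alpha^*=\partial_\alpha W,\qquad d_Wt_v=\sum_{\alpha\text{ from }v}\alpha\alpha^*-\sum_{\alpha\text{ to }v}\alpha^*\alpha .\tag{3}$$

A *term* $a\mapsto w$ is the derivation sending one generator $a$ to a parallel non-empty path $w$, and the other generators to zero. Our derivations are formal $R$-linear sums of terms.

Let $\bar w$ be the path in $Q$ obtained from $w$ by replacing each $\alpha^*$ by the other two sides of the black triangle of $\alpha$, and each $t_v$ by a black cycle at $v$. The *class* of the term $a\mapsto w$ is the free homotopy class in $S^\circ$ of $\bar w\bar a^{-1}$. If this walk is contractible in $S$, it also defines $\operatorname{wt}$ and $\nu$ of the term.

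Substituting one term into another inserts one closed walk into the other. So $\operatorname{wt}$ and $\nu$ add. If one class is trivial, the result has the class of the other.

We use the following terminology.

* A class is *positive* if it is trivial, or contractible in $S$ with $\nu>0$. A derivation is *positive* if each of its terms has positive class and a coefficient homogeneous of degree $\nu$ in $z$. Substitution preserves positivity.
* A class is *mixed* if it is contractible in $S$ but is not $[\ell_{p,1}^k]$ for any $p$ and $k\ge0$.
* A term is *leading* if it has weight 0 and its class is trivial or some $[\ell_{p,1}]$.

**Lemma 2.**

(a) *A term of degree 0 or 1 and class $[\ell_{p,1}^k]$, with $k\ge0$, has weight at least $\max(0,k-1)$.*

(b) *The leading terms of degree 0 are the terms $a\mapsto a$. Those of degree 1 are $t_v\mapsto\alpha\alpha^*$, $t_v\mapsto\alpha^*\alpha$, and $\alpha^*\mapsto w$ with $\alpha w$ primitive.*

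(c) *A substitution of positive terms of degree 0 or 1 is leading only if both terms are leading.*

*Proof.* Complete $\bar a$ to a black cycle $\bar aa'$. The cycle $\gamma=\bar wa'$ has the class of the term, and its weight is larger by one. Lemma 1 gives (a), and shows that the term is leading exactly when $\gamma$ is primitive.

Unless $a=\alpha^*$ and the degree is 1, $\gamma$ contains two consecutive arrows of a black triangle. If primitive, it is then black. This gives (b).

In (c), the values of $\nu$ sum to at most 1. So one class is trivial, and the other is trivial or $[\ell_{p,1}]$. Both weights are non-negative by (a), hence both vanish. ∎

Let $W_0=\sum_{\rm faces}c_\gamma\gamma$, with all $c_\gamma\in\mathbb Q^\times$, and put $d_0=d_{W_0}$. The operator $[d_0,-]$ preserves class and weight.

**Proposition 3.** *For each mixed class and each weight, the corresponding complex of derivations is acyclic for $[d_0,-]$.*

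*Proof.* Lift $\overline Q$ and $d_0$ to $\widehat S$. Let $\Gamma(v_0,v)$ be the complex of paths from $v_0$ to $v$ over $\mathbb Q$. Fix a selection as in Lemma 1, and grade paths $w$ by the number of marked arrows of $\bar w$. The differential preserves this grading. The graded pieces are finite-dimensional, by Lemma 1(a) applied after closing up with a fixed path.

**Step 1: a vanishing statement.** Take an edge $e$ of the lifted triangulation and a direction of crossing it. Let $p$ be its right-hand endpoint, and let $v_0$ lie on or behind $e$. The triangles ahead of $e$ with corner $p$ form a fan.

The *level* of a vertex of the fan is its lattice distance from $p$. All other vertices ahead of $e$ have level $n$. A vertex strictly ahead of $e$ is *inner* if its level is less than $n$, and *outer* otherwise. We claim that
$$M(v):=\Gamma(v_0,v)\ \text{ is acyclic for every outer }v.\tag{4}$$

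Call the arrows of the lifted $\ell_{p,j}$ *horizontal*. An inner vertex $v$ has one incoming horizontal arrow $h_v$. Let $N(v)$ be the quotient of $M(v)$ by the paths ending in $h_v$. It is quasi-isomorphic to the cone of right multiplication by $h_v$. For outer $v$, put $N(v)=M(v)$. We show that every $N(v)$ is acyclic.

Let $v$ have level $j$. The arrows at $v$ that change level come in at most two pairs $(\alpha,\beta)$, where $\alpha$ arrives from a level $j'=j\pm1$ and $\beta$ leaves for the same level. If $j'<n$, inspection of the regions adjacent to $\beta$ gives
$$d_0\beta^*=c\,\kappa\alpha+\epsilon,\qquad c\ne0 .$$
Here $\epsilon$ is a multiple, possibly zero, of a path whose last arrow preserves level. The path $\kappa$ is one horizontal arrow, or two if the face containing $\alpha\beta$ is a quadrilateral. Each arrow of $\kappa$ ends at an inner vertex.

Filter $N(v)$ by the last generator of a path, in this order:

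1. the level-preserving arrows;
2. the pairs $\{\alpha,\beta^*\}$;
3. the reverses of level-preserving arrows, followed by $t_v$.

This is a filtration by subcomplexes. Up to shift, its pieces are as follows.

* A pair with $j'<n$ gives the cone of multiplication by $\kappa$. Up to quasi-isomorphism this is built from one or two complexes $N(v')$.
* A pair with $j'=n$ is built from two complexes $M(v')$ with $v'$ outer.
* If $v$ is outer, groups 1 and 3 are built from complexes $M(v')$ with $v'$ outer.
* If $v$ is inner, group 1 has been divided out. Group 3 consists of $h^*$ and $t_v$, where $h$ is the horizontal arrow leaving $v$. By (3) it gives the cone of multiplication by $h$, which is again some $N(v')$.

Thus $N(v)$ is built by extensions from complexes $N(v')$, each multiplied on the right by a fixed non-empty path from $v'$ to $v$.

Let $\lambda(v,k)$ be the greatest length of a path in the lift of $Q$ from $v_0$ to $v$ with $k$ marked arrows. It is finite, and if there is no such path then $N(v)_k=0$. Every non-zero $N(v')_{k'}$ used to build $N(v)_k$ has $\lambda(v',k')<\lambda(v,k)$. Induction on $\lambda$ proves that all $N(v)$ are acyclic, and hence (4).

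**Step 2: mixed classes.** Represent a mixed class by a cyclically reduced closed path in the dual graph of $\Delta$. It turns left or right in each triangle. We claim that it turns left at least twice.

The path lifts to a closed path in $\widetilde S$. Follow the right-hand endpoint of the edge being crossed. A right turn fixes this point, and a left turn moves it along an edge. With no left turn, the class is a positive power of some $\ell_{p,1}$. With exactly one, an edge lifts to a loop in $\widetilde S$, contrary to (H). This proves the claim.

Filter the complex of derivations by the degree of the generator $a$ in $a\mapsto w$. This filtration is finite. The associated graded complex is a product of graded pieces of complexes $\Gamma(v_0,\phi v_1)$, tensored with the coefficients. Here $v_0,v_1$ are the endpoints of a lift of $a$, so they lie in one closed triangle $T$, and $\phi$ is a deck transformation in the given class.

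The geodesic from $T$ to $\phi T$ in the dual tree contains a full period of the axis of $\phi$. So it turns left in some triangle other than its two ends. Let $e$ be the edge through which it enters that triangle. Then $\phi v_1$ is outer, and (4) applies. ∎

## 4. A rigidity criterion

Let $E=\sum z_{p,i}\,\partial/\partial z_{p,i}$. On a positive derivation, $E$ multiplies each term by $\nu$.

**Proposition 4.** *Let $d$ be a positive derivation of degree 1 with $d^2=0$, whose leading part acts on the $t_v$ as in (3).*

(a) *The leading part of $d$ is $d_W$, for a combination $W=\sum c_\gamma\gamma$ of primitive cycles.*

(b) *Suppose $c_\gamma\neq0$ for all faces and all $\ell_{p,1}$. Suppose also that $Ed=[d,\xi]$ for a positive derivation $\xi$ of degree 0. Then $d$ is conjugate to $d_W$ over $R$.*

*Proof.* (a) By Lemma 2(b), the leading part sends $\alpha^*$ to $\sum_\gamma c_{\gamma,\alpha}\partial_\alpha\gamma$. By Lemma 2(c), the leading part of $d^2t_v=0$ says that $c_{\gamma,\alpha}=c_{\gamma,\alpha'}$ for consecutive arrows $\alpha',\alpha$ of $\gamma$.

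(b) The hypothesis says that the operator $E+\xi$ commutes with $d$.

**Step 1: the weights.** Write $\xi=\xi_0+\xi_+$, where $\xi_0$ is the leading part. By Lemma 2, $\xi_0(a)=r(a)a$ with $r(a)\in\mathbb Q$, and $[E+\xi_0,d_W]=0$. Extend $r$ additively to walks.

The terms of $d_Wt_v$ give $r(\alpha)+r(\alpha^*)=r(t_v)$ at both ends of each arrow. Since $Q$ is connected, $r(t_v)$ is a constant $\rho$. The terms of $d_W\alpha^*$ give
$$r(\gamma)=\rho\ \text{ for every face }\gamma,\qquad r(\ell_{p,1})+1=\rho .$$
It follows that $r(w)=r(\bar w)$, and that $\nu+r=\rho\cdot\operatorname{wt}$ on closed walks contractible in $S$. Therefore
$$[E+\xi_0,\tau]=\rho\operatorname{wt}(\tau)\,\tau\tag{5}$$
for each term $\tau$, taken with its coefficient, of a positive derivation.

Moreover $\rho\ne0$. Otherwise the sum of $r$ over all arrows would be $0$ when computed from the black cycles, and $-|P|$ when computed from the white cycles and the $\ell_{p,1}$.

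**Step 2: removing terms of non-zero weight.** This is the Poincaré–Dulac argument. Define the *order* of $a\mapsto w$ to be $\nu+\operatorname{length}(w)-1$. Orders add under substitution, and there are finitely many positive terms of each order. The lift of $Q$ to $\widehat S$ has no parallel arrows, so every term of $\xi_+$ has order at least 1.

Let $\eta$ be positive, of degree 0 and order $k\ge1$. Conjugation by $\exp\eta$ preserves positivity and leading parts. It leaves $\xi$ unchanged below order $k$, and changes its order $k$ part by $-[E+\xi_0,\eta]$. By (5), we can remove all terms of $\xi_+$ of non-zero weight, one order at a time. The product of these conjugations converges, since each coefficient changes only finitely often.

Now the weight $j$ part $d^{(j)}$ of $d$ satisfies
$$\rho j\,d^{(j)}+[\xi_+,d^{(j)}]=0 .$$
The second summand raises order. So $d^{(j)}=0$ for $j\ne0$.

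**Step 3: removing the remaining terms.** By Lemma 2(a), every term of $d-d_W$ is now mixed, and has $\nu\ge1$. The $\nu=0$ part of $d$ is the differential $d_0$ defined by the faces of $W$.

Let $\theta$ be the part of $d-d_W$ with the least value $k$ of $\nu$. The $\nu=k$ part of $d^2-d_W^2=0$ is $[d_0,\theta]=0$. By Proposition 3, $\theta=[d_0,\eta]$ for a positive $\eta$ of degree 0, weight 0 and $\nu=k$.

Conjugation by $\exp\eta$ removes $\theta$, and otherwise changes only terms with $\nu>k$. It preserves weight 0 and the leading part. Iterating gives a convergent product that conjugates $d$ to $d_W$. ∎

## 5. The scaling deformation is trivial

### 5.1 Conventions

As in [S, §4.1], we use the classical construction of [Se2]. Let $I$ be the complex structure of $Y$. Let $B\subset S$ be a union of small closed discs around $P$, disjoint from all $\pi(L_v)$. We require of all perturbation data that:

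* outside a fixed compact set, $J=I$ and the Hamiltonian term vanishes;
* over $B$, the map $\pi$ is $J$-holomorphic and the Hamiltonian term vanishes.

The data are unconstrained near the spheres, so transversality holds generically. Choose the Floer data so that $CF(L_v,L_{v'})$ is generated by intersection points for $v\ne v'$, and by short chords for $v=v'$.

By (S1), $\omega$ is exact on $Y^\circ$. A holomorphic sphere, or a disc with boundary on a single $L_v$, has degree zero over every lifted puncture. So it lies in $Y^\circ$ or in a plane $D_{p,i}$, and is constant. Thus there is no bubbling.

By (S2), a Floer generator determines a homotopy class of paths in $S^\circ$: an arrow, a reversed arrow, or a constant path. Each matrix entry of a Hochschild cochain therefore has a class, given by its inputs followed by its reversed output. Define *positive cochains* as in §3, and let $HH^*_+$ be their cohomology.

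Since the $L_v$ are simply connected, this class is also the projected boundary class of any polygon contributing to the entry. The projected polygon meets $P$ positively. So it either misses $P$ and has trivial class, or has $\nu=\sum u\cdot D_{p,i}>0$. The sign of $\nu$ is correct because $\ell_{p,1}$ bounds such a polygon. Hence **all cochains and homotopies obtained by counting polygons are positive**.

### 5.2 Twisted polygons

Let $Z$ be the smooth surface $\{(s,w):\delta w=\Phi(s)\}$, and let $\Sigma=\{w=0\}\subset Z$ be the spectral curve. Then $Y=\{xy=w\}$ is a conic bundle over $Z$. Each $D_{p,i}$ is the preimage of a line in $Z$. The action
$$\lambda\cdot(x,y,s)=(\lambda^{-1}x,\lambda y,s),\qquad\lambda\in\mathbb C^*,$$
preserves the projection to $Z$ and the holomorphic volume form. We do not need it to preserve $\omega$ or the spheres.

Consider polygons with one interior marked point. Identify the domain with the unit disc $\mathbb D$, with coordinate $\zeta$, marked point $0$ and output $1$. Take $J=I$ and no Hamiltonian term on $|\zeta|\le\frac12$.

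A *twisted polygon* is a solution $u$ of the same equation and boundary conditions on $\mathbb D\setminus\{0\}$, such that
$$\hat u(\zeta)=\zeta\cdot u(\zeta)$$
extends holomorphically over $0$.

Twisted polygons are sections of the $Y$-bundle over $\mathbb D$ glued by the action. Their Fredholm theory, orientations and boundary gluing are therefore the usual ones. The index formula is unchanged, since the volume form is invariant. The projection to $Z$ extends over $0$, so the weights in $R$ are defined and the counts are positive.

**Lemma 5.** *The moduli spaces of ordinary or twisted polygons with fixed corners are compact up to the usual breaking of strips and domains.*

*Proof.* Lift $\pi u$ to $f:\mathbb D\to\widetilde S\subset\mathbb C$, fixing the lift of the output. The degree of $f$ over each lifted disc of $B$ is a winding number determined by the corners. So $f$ misses the interiors of all lifted discs outside a fixed finite set. Let $o$ be the centre of a missed disc.

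Give the three line bundles Hermitian metrics with curvature supported in the interior of $B$. The function $\psi=C|f-o|^{-2}$ is uniformly bounded. For large $C$, the functions
$$\log|x|+\psi,\qquad\log|y|+\psi,\qquad\log|s|+\psi$$
are subharmonic wherever $u$ is $I$-holomorphic, and in particular wherever they are large. In the twisted case, replace $y$ by $\zeta y$. The maximum principle bounds all three.

In the twisted case, $|x/\zeta|$ is then bounded on $|\zeta|=\frac12$, and so inside that circle by the same argument. Thus $\hat u$ on $|\zeta|\le\frac12$ and $u$ on $|\zeta|\ge\frac14$ stay in a fixed compact set.

The derivative of $\hat u$ is uniformly bounded on $|\zeta|\le\frac13$. Otherwise, rescaling gives a non-constant holomorphic map $\mathbb C\to Y$ with relatively compact image. Its projection to $S$, if non-constant, takes each value in the interior of $B$ at most $\nu$ times. For $g\ge1$ this contradicts Picard's theorem. So the map lies in an affine fibre, contradicting Liouville's theorem.

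By (S1), write
$$\omega=\sum\lambda_{p,i}\sigma_{p,i}+d\vartheta,\tag{6}$$
where $\sigma_{p,i}$ is dual to $D_{p,i}$, pulled back from $Z$, and supported over $B$. We have $0\le\int u^*\sigma_{p,i}\le\nu$. Stokes' theorem bounds the energy of ordinary polygons. Together with the derivative bound, it bounds the energy of twisted polygons on $|\zeta|\ge\frac14$. Gromov compactness now applies, and there are no bubbles. ∎

In particular $\mathcal A$ is defined over $R$. By (6), rescaling generators by their actions identifies the specialisation (1) with the Novikov-weighted category.

### 5.3 The vanishing theorem

The differential $\mu^1$ vanishes between distinct spheres, because $Q$ has no 2-cycles. On $CF(L_v,L_v)$ it has rational coefficients. So homological perturbation gives a strictly unital minimal model of $\mathcal A$ over $R$.

Homological perturbation, normalisation of units, and the induced maps and homotopies of Hochschild complexes are given by substituting cochains into one another. They therefore preserve positivity. We may compute $HH^*_+$, and the Kodaira–Spencer class $[E\mu]$, in either model.

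**Proposition 6.** *$[E\mu]=0$ in $HH^2_+(\mathcal A)$.*

*Proof.* For a locally finite cycle $V\subset Y$, let $CO(V)$ count ordinary polygons with $u(0)\in V$. Let $CO'(V)$ count twisted polygons with $\hat u(0)\in V$. By Lemma 5 and the usual cobordism argument, these define linear maps $H^*(Y;\mathbb Q)\to HH^*_+$, independent of the perturbation data. The first is the closed–open map [Sh]. Put $X=CO'(1)$. We prove four statements.

**(i) $|P|\,CO(F)=\pm[E\mu]$.** This is the divisor axiom. Pull back the data defining $\mu$ by forgetting the interior point, and represent $|P|F$ by one generic fibre over each disc of $B$. A rigid constrained polygon is then a rigid polygon for $\mu$, together with one of its $\nu$ intersections with these fibres.

**(ii) $CO'(F)=X\smile CO(F)$.** We use the homotopy proving that $CO$ is multiplicative [Sh, §2]. Take discs with output $1$ and interior points $\pm ir$, for $0\le r<1$. Twist at the first point, and constrain $\pi u$ at the second. Lemma 5 applies after moving the first point to $0$.

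Since $\pi u$ extends over the twisted point, the end $r=0$ gives $CO'(F)$. As $r\to1$, the two points move onto separate discs, and this end gives the cup product. The other ends give a Hochschild coboundary.

**(iii) $CO(V_x)=CO'(V_y)$, where $V_x=\{x=0\}$ and $V_y=\{y=0\}$.** These are smooth divisors, each a line bundle over $\Sigma$. Use the same data for both counts.

If $u=(x,y,s)$ is an ordinary polygon with $x(0)=0$, then
$$\hat u=(x/\zeta,\ \zeta y,\ s)$$
is holomorphic at $0$, and its value there lies in $V_y$. Conversely, a twisted polygon with $\hat u(0)\in V_y$ extends to an ordinary polygon with $u(0)\in V_x$. So the two moduli spaces are the same, with the same weights.

The same formula identifies the constrained linearised operators. Near $0$, it matches holomorphic variations of $u$ with $\dot x(0)=0$ and holomorphic variations of $\hat u$ with $\dot y(0)=0$. This identification is complex linear, and away from $0$ it is the gluing map defining the twisted problem. It therefore preserves regularity and orientations.

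**(iv) The length zero part of $X$ is $-1\in HF^0(L_v,L_v)$, for every $v$.** Let $\mathcal M$ and $\mathcal M'$ be the spaces of ordinary and twisted discs with boundary on $L_v$ and no corners, for the same generic data. They are closed oriented 3-manifolds. Their discs have $\nu=0$, so they lie in $Y^\circ$.

Under $HF^0(L_v,L_v)=H^0(L_v)$, the length zero parts of $CO(1)=1$ and of $X$ are the degrees of evaluation at $\zeta=1$. Call the second degree $\varepsilon$. Evaluating $u$, respectively $\hat u$, along the radius $[0,1]$ shows that evaluation at $0$ gives
$$[\mathcal M]\mapsto[L_v],\qquad[\mathcal M']\mapsto\varepsilon[L_v]\qquad\text{in }H_3(Y^\circ;\mathbb Q).$$

Write $Z^\circ,\Sigma^\circ$ for the parts over $S^\circ$. Let $\iota_x,\iota_y:H_3(Y^\circ)\to H_1(\Sigma^\circ)$ be intersection with $V_x,V_y$, followed by projection. The identification in (iii) gives
$$\iota_x[L_v]=\varepsilon\,\iota_y[L_v].$$
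The sum $\iota_x+\iota_y$ is given by projecting to $Z^\circ$ and intersecting with $\Sigma^\circ$. It vanishes, since $Z^\circ$ is a line bundle over $S^\circ$ and so $H_3(Z^\circ)=0$.

Finally, $\iota_x[L_v]\ne0$. Otherwise the Gysin sequence would represent $[L_v]$ by a compact cycle in $\{x\ne0\}$. The $\mathbb C^*$-action moves such a cycle off any compact set. This contradicts $L_v\cdot L_{v'}\neq0$ for a neighbour $v'$ of $v$. Hence $\varepsilon=-1$.

**Conclusion.** We have $[V_x]=e_xF$ and $[V_y]=e_yF$, where $e_x=\deg\mathcal L_1^n(-P)$ and $e_y=\deg\mathcal L_2^n$. By (ii) and (iii),
$$(e_x-e_yX)\smile CO(F)=0 .$$
By (iv), the first factor has length zero part
$$\chi:=e_x+e_y=n(2g-2)+m|P|>0 .$$
On normalised cochains of the minimal model, cup product with this factor is $\chi$ plus an operator that raises length. A geometric series inverts it and preserves positivity. So $CO(F)=0$, and (i) finishes the proof. ∎

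## 6. Proofs of the theorems

**Proof of Theorem A.** The minimal model of $\mathcal A$ corresponds to a positive differential $d$ on the completed path algebra of $\overline Q$. Poincaré duality for Floer cohomology lets us choose bases so that its leading part acts on the $t_v$ as in (3).

By Proposition 4(a), the leading part is $d_W$ with $W=\sum c_\gamma\gamma$. Changes of perturbation data or of minimal model act by positive transformations. By Lemma 2 they preserve the leading part, up to rescaling generators. So the $c_\gamma$ are Smith's polygon counts, and they are non-zero by (S3).

By Proposition 6, $E\mu$ is the coboundary of a positive normalised Hochschild 1-cochain. This cochain has no length zero part, since $HF^1(L_v,L_v)=0$. For degree reasons it never outputs a unit. It is therefore a positive derivation $\xi$ of degree 0, and after a choice of sign $Ed=[d,\xi]$.

Proposition 4(b) gives $\mathcal A\simeq\mathcal C(Q,W)$ over $R$. The morphism complexes are finite free $R$-modules, so this quasi-isomorphism survives the specialisation (1). ∎

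**Proof of Theorem B.** By (S4), the face coefficients are $\pm1$, and $c_{\ell_{p,j}}=\pm(z_{p,j}-z_{p,j-1})$. The faces form a connected surface with boundary, so $H^2$ of this complex vanishes. Changing signs of arrows therefore normalises the face coefficients as in (2). This proves part 1.

Rescaling arrows does not change the Ginzburg category. Neither does multiplying $W$ by a scalar, since one can rescale the $\alpha^*$ and $t_v$. Because $H^2(S;\mathbb K^\times)=\mathbb K^\times$, rescaling arrows multiplies the faces and the $\ell_{p,1}$ by arbitrary factors $k_\gamma$, subject only to
$$\prod_{\rm black}k_\gamma=\prod_{\rm white}k_\gamma\cdot\prod_pk_{\ell_{p,1}} .$$

With $N=4g-4+2|P|$ large triangles, there are $Nn(n-1)/2$ black faces and $Nn(n-2)/2$ white faces. Multiplying $W$ by $\lambda$ thus changes the ratio of the two sides by $\lambda^{Nn/2-|P|}=\lambda^\chi$. Since $\chi\neq0$ and $\mathbb K$ is algebraically closed, the two operations together realise every choice of the $k_\gamma$.

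If $k_\gamma=1$ on all faces, then $\ell_{p,j}$ is multiplied by the same factor as $\ell_{p,1}$. Indeed, by Lemma 1(b) their difference is a combination of faces with total coefficient zero. This proves part 2.

For part 3, choose $\lambda_{p,i}=\lambda_p$ independent of $i$. If $b=\sum_p[D_{p,0}]$, the coefficient of $\ell_{p,j}$ in (2) is $\pm2q^{\lambda_p}$ for $j=1$, and zero for $j>1$. Smith's class $b$ consists of alternate planes, and then every coefficient is $\pm2q^{\lambda_p}$. In both cases part 2 removes the common factor at each $p$. ∎
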